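\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hr}{\hat r}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lin}{span}

\begin{document}

\title{Positive Commutators and the Essential Spectral Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
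We prove that $r(AB-BA)\le r_e(AB)$ whenever $A$ and $B$ are bounded operators with $AB\ge BA\ge 0$ on a Banach space ordered by a closed, normal and generating cone. Here $r_e$ is the essential spectral radius. If $A$ and $B$ are themselves positive, then also $r(AB-BA)\le r_e(A)\,r_e(B)$. Both bounds are sharp, and both have versions for arbitrary closed total cones. In particular, the quasi-nilpotence theorems of Drnov\v sek and Gao extend to Riesz operators and do not require a lattice. We also extend the theorems of Kandi\'c and \v Sivic on positive commutators in the radical.
\end{abstract}

\maketitle

\section{Introduction}

By an {\it ordered Banach space} we mean a non-zero real Banach space $E$ with a closed convex cone $E^+$ such that $E^+\cap(-E^+)=\{0\}$ and $E^+$ is {\it total}, that is, $E^+-E^+$ is dense in $E$. The cone is {\it generating} if $E^+-E^+=E$, and {\it normal} if there is a constant $c$ such that $0\le x\le y$ implies $\|x\|\le c\|y\|$. Banach lattices and the self-adjoint parts of $C^*$-algebras have normal generating cones. The usual cone of $C^1[0,1]$ is not normal.

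All operators are bounded and linear. For operators $S$ and $T$ on $E$ we write $S\le T$ if $(T-S)E^+\subseteq E^+$, and we call $T$ {\it positive} if $T\ge 0$. Operators on $E$ are identified with their extensions to the complexification $E_{\bC}$, on which all spectra and operator algebras are considered. We write $\sigma(T)$ for the spectrum, $r(T)$ for the spectral radius, $\|T\|_e$ for the distance from $T$ to the compact operators, and
$$ r_e(T)=\lim_{n\to\infty}\|T^n\|_e^{1/n} $$
for the {\it essential spectral radius}. If $r_e(T)=0$, then $T$ is a {\it Riesz operator}. This holds in particular if $T$ is {\it power-compact}, that is, if some power of $T$ is compact. An operator on a Banach lattice is {\it ideal-triangularizable} if it leaves invariant all members of some maximal chain of closed ideals.

Bra\v ci\v c, Drnov\v sek, Farforovskaya, Rabkin and Zem\'anek \cite{BDFRZ} showed that a positive commutator $AB-BA$ of two positive compact operators on a Banach lattice is quasi-nilpotent. Drnov\v sek and Kandi\'c \cite{DK} reached this conclusion for positive $A$ and $B$ when $A+B$ is a Riesz operator and the positive commutator is power-compact. Our starting point is the following theorem of Drnov\v sek \cite[Theorem 3.1]{Dr}.

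\begin{thm}\label{Drnovsek}
If two operators on a Banach lattice satisfy $AB\ge BA\ge0$ and $AB$ is power-compact, then $AB-BA$ is quasi-nilpotent and ideal-triangularizable.
\end{thm}

It follows that in the result of \cite{BDFRZ} only one of the operators needs to be compact, which was proved independently by Gao \cite{Ga}. Kandi\'c and \v Sivic \cite[Section 4]{KS} then strengthened the conclusion.

\begin{thm}\label{KandicSivic}
Let $A$ and $B$ be positive operators on a Banach lattice with $C=AB-BA\ge0$. If $A$ or $B$ is compact, then $C$ lies in the radical of the Banach algebra generated by $A$ and $B$. If both are power-compact, then some power of $C$ lies in this radical.
\end{thm}

For compact $A$ they also obtained the first assertion for the larger algebra generated by all positive $B$ with $AB\ge BA$. These results rely on invariant closed ideals and Ringrose's theorem, and hence on both the lattice structure and compactness. For normal generating cones, Zima \cite{Zi} obtained spectral radius inequalities for positive commutators of positive operators, with criteria for quasi-nilpotence that do not involve compactness.

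We show that the quasi-nilpotence in Theorem \ref{Drnovsek} is a special case of an inequality that needs no compactness assumption. For every normal generating cone,
$$ AB\ge BA\ge 0 \quad\Longrightarrow\quad r(AB-BA)\le r_e(AB) $$
(Theorem \ref{main}). If in addition $A$ and $B$ are positive, then
$$ r(AB-BA)\le r_e(A)\,r_e(B) $$
(Theorem \ref{product}). The same bounds with $r$ in place of $r_e$ are elementary. The new information is that eigenvalues beyond the essential spectral radius contribute nothing. For an arbitrary total cone both bounds hold provided $r(AB-BA)>r_e(AB-BA)$. Corollary \ref{radical} extends the first assertion of Theorem \ref{KandicSivic} to all ordered Banach spaces. It also shows that, in the second assertion, $C$ itself lies in the radical and one power-compact operator suffices.

As in \cite{Dr}, we use the fact that $AB$ and $BA$ have the same non-zero eigenvalues with the same multiplicities. Instead of a chain of ideals of $E$, we use a quotient of an operator algebra. This quotient preserves the spectral radius of the commutator, and we show that it removes all eigenvalues of $AB$ beyond the essential spectral radius.

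\section{Preliminaries}

We recall some Riesz theory. If $|\lambda|>r_e(T)$, then either $\lambda\notin\sigma(T)$, or $\lambda$ is a pole of the resolvent whose Riesz projection $P(T,\lambda)$ has finite rank. In the first case we put $P(T,\lambda)=0$. The principal part of $(z-T)^{-1}$ at $\lambda$ is the finite sum
\begin{equation}\label{Laurent}
\sum_{p\ge1}(z-\lambda)^{-p}(T-\lambda)^{p-1}P(T,\lambda),
\end{equation}
and the {\it multiplicity} of $\lambda$ is
$$ m(T,\lambda)=\rank P(T,\lambda)=\dim\bigcup_k\ker(\lambda-T)^k . $$
The set $\{z:|z|>r_e(T)\}\setminus\sigma(T)$ is connected and unbounded. Hence every closed unital algebra of operators that contains $T$ also contains $(z-T)^{-1}$ for these $z$, and therefore the projections $P(T,\lambda)$.

The following form of the principle of related operators is well known; compare \cite[3.3.3]{Pi}.

\begin{thm}\label{related}
For all operators $A$ and $B$ on a Banach space, $r_e(AB)=r_e(BA)$, and $m(AB,\lambda)=m(BA,\lambda)$ whenever $|\lambda|>r_e(AB)$.
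\end{thm}

\begin{proof}
The identity $(AB)^{n+1}=A(BA)^nB$ gives $r_e(AB)\le r_e(BA)$. For $\lambda\ne0$ the operator $B$ maps $\ker(\lambda-AB)^k$ injectively into $\ker(\lambda-BA)^k$. Now interchange $A$ and $B$.
\end{proof}

The Jacobson radical $\rad\cA$ of a complex unital Banach algebra $\cA$ is the closed ideal of all $a$ such that $r(ab)=0$ for every $b\in\cA$. We need the following case of Newburgh's continuity theorem (\cite{Ne}; see also \cite[Section 3.4]{Au}).

\begin{thm}\label{Newburgh}
If $a_n\to a$ in a complex unital Banach algebra and $\sigma(a)$ is at most countable, then $r(a_n)\to r(a)$.
\end{thm}

The next two facts are used only in the corollaries on Banach lattices. The first is due to Aliprantis and Burkinshaw \cite[Theorem 5.14]{AlBu}. The second is a consequence of de Pagter's theorem \cite{Pa}; see \cite[Theorem 1.3]{DK}.

\begin{thm}\label{lattice}
On a Banach lattice the following hold.
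\begin{enumerate}[\rm (a)]
\item If $0\le S_i\le K_i$ with $K_i$ compact for $i=1,2,3$, then $S_1S_2S_3$ is compact.
\item Every positive power-compact quasi-nilpotent operator is ideal-triangularizable.
\end{enumerate}
\end{thm}

From now on $E$ is an ordered Banach space. To treat all cones at once, for an operator $X$ on $E_{\bC}$ we put
$$ \eta(X)=\begin{cases}0&\text{if $E^+$ is normal and generating},\\ r_e(X)&\text{otherwise.}\end{cases} $$
Thus $\eta(X^k)=\eta(X)^k$ and $\eta(X)\le\|X\|_e$. We write $X\prec V$ if there are finitely many $\alpha_i\in\bC$ and positive operators $U_i$ such that
$$ X=\sum_i\alpha_iU_i\qquad\text{and}\qquad\sum_i|\alpha_i|U_i\le V. $$
In particular, $0\le X\le V$ implies $X\prec V$. If $X_1\prec V_1$ and $X_2\prec V_2$, then $X_1X_2\prec V_1V_2$. The next lemma is a version of the classical monotonicity of the spectral radius.

\begin{lem}\label{monotone}
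If $X\prec V$, then $r(X)\le\max\{r(V),\eta(X)\}$.
\end{lem}

\begin{proof}
Let $x\in E^+$, and let $\varphi$ be a continuous positive functional, extended complex-linearly to $E_{\bC}$. Since $X^n\prec V^n$,
\begin{equation}\label{weak}
|\varphi(X^nx)|\le\varphi(V^nx)\qquad(n\ge0).
\end{equation}
Suppose first that the cone is normal and generating. Then every vector of $E$ is a difference of positive ones, and by Krein's theorem the same is true of every continuous functional on $E$. By \eqref{weak} and uniform boundedness, the sequence $(t^{-n}X^n)$ is bounded for each $t>r(V)$. Hence $r(X)\le r(V)$.

For a general cone, suppose that $r(X)>\max\{r(V),r_e(X)\}$. Then the resolvent of $X$ has a pole $\lambda$ with $|\lambda|=r(X)$. Let $L\ne0$ be its leading Laurent coefficient. By \eqref{weak}, the function $\varphi((z-X)^{-1}x)$ is bounded on $|z|>r(X)$, so $\varphi(Lx)=0$. Positive functionals separate points by the Hahn--Banach theorem, and $E^+$ is total. Thus $L=0$, a contradiction.
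\end{proof}

We now construct the quotient algebra. Let $\cD\subseteq\cG$ be non-empty sets of positive operators on $E$. We use the following notation.
\begin{itemize}
\item $\cP$ is the set of linear combinations, with non-negative coefficients, of finite products of members of $\cG$. The empty product $I$ is allowed.
\item $\cJ\subseteq\cP$ is the set of such combinations of products having at least one factor in $\cD$.
\item $\cA$ and $\cI$ are the closed complex linear spans of $\cP$ and $\cJ$, respectively.
\end{itemize}
Then $\cA$ is a unital Banach algebra, and both $\cI$ and
$$ \cN=\{N\in\cA: N\cI\subseteq\rad\cA\} $$
are closed two-sided ideals of $\cA$. Let $\pi:\cA\to\cA/\cN$ be the quotient map, and put $\hr(X)=r(\pi(X))$. If $\cN=\cA$, spectra in the quotient are empty and $\hr=0$. We do not put an order on $\cA/\cN$.

Let $G\in\cA$ and $|\lambda|>r_e(G)$. In a punctured neighbourhood of $\lambda$ we have $(z-\pi(G))^{-1}=\pi((z-G)^{-1})$, and this function is bounded near $\lambda$ exactly when $\lambda\notin\sigma(\pi(G))$. Therefore \eqref{Laurent} gives
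\begin{equation}\label{projection}
\lambda\notin\sigma(\pi(G))\quad\Longleftrightarrow\quad P(G,\lambda)\in\cN .
\end{equation}

\begin{lem}\label{quotient}
{\rm (a)} If $X\in\cI$, then $r(X)=\hr(X)$.

{\rm (b)} If $X\prec U\le V$, where $U\in\cJ$ and $V\in\cP$, then
$$ r(X)\le\max\{\hr(V),\eta(X)\}. $$
\end{lem}

\begin{proof}
(a) Clearly $\hr(X)\le r(X)$. If $|\lambda|>\hr(X)$, there are $Y\in\cA$ and $N\in\cN$ with $Y(\lambda-X)=I-N$. Then
$$ (Y+\lambda^{-1}N)(\lambda-X)=I-\lambda^{-1}NX, $$
which is invertible because $NX\in\rad\cA$. Thus $\lambda$ is not an approximate eigenvalue of $X$. Since $X$ has an approximate eigenvalue of modulus $r(X)$, we get $r(X)\le\hr(X)$.

(b) We have $X^{k+1}\prec V^kU$ and $V^kU\in\cI$. By Lemma \ref{monotone} and (a),
$$ r(X)^{k+1}\le\max\{\|\pi(V)^k\|\,\|U\|,\ \eta(X)^{k+1}\}. $$
Take roots and let $k\to\infty$.
\end{proof}

The next lemma is our main tool. It gives a criterion for the peripheral spectrum to disappear in the quotient. For an operator $G$, a number $z\ne0$ and an integer $n\ge0$, put
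$$ G_{z,n}=\sum_{j=0}^nz^{-j}G^j . $$
We work with partial sums because for $\hr(G)<|z|<r(G)$ the full series converges only in the quotient.

\begin{lem}\label{key}
Let $G\in\cP$, and let $\mu$ satisfy $\mu>r_e(G)$ and $\mu\ge\hr(G)$. Suppose that for every $W\in\cJ$ there is a constant $\gamma$ such that
\begin{equation}\label{bound}
r(WG_{t,n})\le\max\{\gamma,\eta(WG_{t,n})\}\qquad(\mu<t\le2\mu,\ n\ge0).
\end{equation}
Then $\hr(G)<\mu$.
\end{lem}

\begin{proof}
The number $\kappa=\sum_{j\ge0}\mu^{-j}\|G^j\|_e$ is finite, and $\eta(XG_{z,n})\le\kappa\|X\|$ for all $X$, all $n$ and all $|z|\ge\mu$. Let $X\in\lin\cJ$, and choose $W\in\cJ$ with $X\prec W$. Then $XG_{z,n}\prec WG_{|z|,n}$, so Lemma \ref{monotone} and \eqref{bound} show that
$$ M_X:=\sup\{r(XG_{z,n}):\mu<|z|\le2\mu,\ n\ge0\}<\infty . $$

Suppose that $\sigma(\pi(G))$ contains a point $\lambda$ with $|\lambda|=\mu$. By \eqref{Laurent} and \eqref{projection}, the resolvent of $\pi(G)$ has a pole of some order $p\ge1$ at $\lambda$. Its leading coefficient is $\pi(L)\ne0$, where
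$$ L=(G-\lambda)^{p-1}P(G,\lambda)\in\cA $$
has finite rank. Put $z_j=(1+1/j)\lambda$ for $j\ge1$. Since $|z_j|>\hr(G)$, the elements $\pi(G_{z_j,n})$ tend to $z_j(z_j-\pi(G))^{-1}$ as $n\to\infty$. We can therefore choose integers $n_j$ such that
$$ (z_j-\lambda)^p\,\pi(G_{z_j,n_j})\longrightarrow\lambda\,\pi(L). $$

For $X\in\lin\cJ$, the element $(z_j-\lambda)^p\pi(XG_{z_j,n_j})$ has spectral radius at most $(\mu/j)^pM_X$. These elements converge to $\lambda\pi(XL)$, which has finite spectrum because the finite-rank operator $XL$ is algebraic. Theorem \ref{Newburgh} gives $\hr(XL)=0$, and so $r(XL)=0$ by Lemma \ref{quotient}(a). Since $L$ has finite rank, a second application of Theorem \ref{Newburgh} yields $r(XL)=0$ for every $X\in\cI$. Consequently
$$ r(LXY)=r(XYL)=0\qquad(X\in\cI,\ Y\in\cA). $$
This says that $L\cI\subseteq\rad\cA$, that is, $\pi(L)=0$, a contradiction.
\end{proof}

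\section{Results}

Our main theorem is the following. The operators $A$ and $B$ in it need not be positive.

\begin{thm}\label{main}
Let $A$ and $B$ be operators on an ordered Banach space $E$ with $AB\ge BA\ge0$, and let $C=AB-BA$. Then
$$ r(C)\le\max\{r_e(AB),\,r_e(C)\}. $$
If the cone is normal and generating, in particular if $E$ is a Banach lattice, then
$$ r(C)\le r_e(AB). $$
\end{thm}

By Theorem \ref{related}, this is the case $S=BA$, $T=AB$, $\rho=r_e(AB)$ of the next theorem. The latter may be viewed as a counterpart, without irreducibility, of Marek's comparison theorem \cite{Ma} that is used in \cite{Dr}. Step 1 of its proof adapts the classical relation between $r(S+C)$ and $r(C(t-S)^{-1})$; see, for instance, \cite{Th}.

\begin{thm}\label{comparison}
Let $0\le S\le T$ be operators on an ordered Banach space, let $C=T-S$, and let $\rho\ge\max\{r_e(S),r_e(T)\}$. Suppose that
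$$ m(T,\lambda)\le m(S,\lambda)\qquad\text{for every real }\lambda>\rho . $$
Then $r(C)\le\max\{\rho,\eta(C)\}$. More generally, let $X=\sum_i\alpha_iw_i$ be a finite sum, where $\alpha_i\in\bC$ and $w_i$ is a word of length $d_i$ in $S$ and $C$ that contains the letter $C$. Then
\begin{equation}\label{words}
r(X)\le\max\Big\{\sum_i|\alpha_i|\rho^{d_i},\ \eta(X)\Big\}.
\end{equation}
\end{thm}

\begin{proof}
Use the construction of Section 2 with $\cG=\{S,C\}$ and $\cD=\{C\}$, and put $\mu=\max\{\hr(S),\hr(T)\}$. It suffices to prove that $\mu\le\rho$. Indeed,
$$ X\prec\sum_i|\alpha_i|w_i\le\sum_i|\alpha_i|T^{d_i}, $$
so \eqref{words} then follows from Lemma \ref{quotient}(b) and the spectral mapping theorem for $\pi(T)$. Suppose, to the contrary, that $\mu>\rho$.

\smallskip
{\it Step 1: $\hr(S)<\mu$.} Let $W=\sum_i\beta_iv_i\in\cJ$, where $\beta_i\ge0$ and $v_i$ is a word of length $l_i$ containing $C$. Put $l=\max_il_i$ and $\gamma=\sum_i\beta_i(2\mu)^{l_i}$. Fix $t\in(\mu,2\mu]$ and $n\ge0$. For $k\ge1$,
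$$ (WS_{t,n})^k=\sum_{i_1,\dots,i_k}\beta_{i_1}\cdots\beta_{i_k}
\sum_{0\le j_1,\dots,j_k\le n}t^{-(j_1+\dots+j_k)}\,v_{i_1}S^{j_1}\cdots v_{i_k}S^{j_k}. $$
For fixed $i_1,\dots,i_k$, the words in the inner sum are pairwise distinct as formal words. Indeed, every $v_i$ contains $C$, so $j_1,\dots,j_k$ can be recovered from the positions of the letters $C$ and the total length. On the other hand, $T^q=(S+C)^q$ is the sum of all words of length $q$, and every word is a positive operator. Hence the inner sum is at most $t^{l_{i_1}+\dots+l_{i_k}}\,T_{t,k(n+l)}$, and
$$ (WS_{t,n})^k\le\gamma^k\,T_{t,k(n+l)} . $$
Since $t>\hr(T)$, the number $c_t=\sum_{q\ge0}t^{-q}\|\pi(T)^q\|$ is finite. Lemma \ref{quotient}(b) gives
$$ r(WS_{t,n})^k\le\max\{c_t\gamma^k,\ \eta(WS_{t,n})^k\}. $$
Taking $k$-th roots and letting $k\to\infty$, we obtain \eqref{bound} for $G=S$. Thus $\hr(S)<\mu$ by Lemma \ref{key}.

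\smallskip
{\it Step 2: $\mu\notin\sigma(\pi(T))$.} Put $P=P(S,\mu)$ and $Q=P(T,\mu)$. By Step 1 and \eqref{projection}, $P\in\cN$. Integrating the identity
$$ (z-T)^{-1}-(z-S)^{-1}=(z-T)^{-1}C(z-S)^{-1} $$
over a small circle around $\mu$ shows that $Q-P\in\cI$. Hence $R=P(Q-P)$ lies in $\rad\cA$, and $Z=(I+R)^{-1}$ exists in $\cA$. From $(I+R)P=PQP$ we get
$$ ZPQP=P . $$
In particular, $Q$ is injective on $\ran P$. Since $\rank Q\le\rank P<\infty$ by hypothesis, it follows that $\ran(QP)=\ran Q$. Now $(QZP)QP=QP$, so $QZP$ is the identity on $\ran Q$. Therefore $Q=QZPQ\in\cN$, and \eqref{projection} proves the claim.

\smallskip
{\it Step 3: $\hr(T)<\mu$.} By Step 2 and the inequality $\hr(T)\le\mu$, the function $t\,\|(t-\pi(T))^{-1}\|$ is defined and bounded on $[\mu,2\mu]$, say by $M$. Let $W\in\cJ$, $t\in(\mu,2\mu]$ and $n\ge0$. For $n'\ge n$ we have $WT_{t,n}\le WT_{t,n'}$. By Lemma \ref{quotient}(b),
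$$ r(WT_{t,n})\le\max\{\|W\|\,\|\pi(T_{t,n'})\|,\ \eta(WT_{t,n})\}. $$
Letting $n'\to\infty$, we obtain \eqref{bound} for $G=T$ with $\gamma=M\|W\|$. Thus $\hr(T)<\mu$ by Lemma \ref{key}.

\smallskip
Steps 1 and 3 contradict the definition of $\mu$.
\end{proof}

\begin{cor}\label{Riesz}
Let $A$ and $B$ be operators on an ordered Banach space $E$ such that $AB\ge BA\ge0$ and $AB$ is a Riesz operator. Put $C=AB-BA$.
\begin{enumerate}[\rm (a)]
\item If the cone is normal and generating, then $C$ is quasi-nilpotent. So is every member of the algebraic ideal generated by $C$ in the algebra of polynomials in $AB$ and $BA$.
\item If $C$ is a Riesz operator, then $C$ is quasi-nilpotent.
\item If $E$ is a Banach lattice and $C$ is power-compact, then $C$ is quasi-nilpotent and ideal-triangularizable.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (a) and (b) follow from \eqref{words} with $S=BA$, $T=AB$ and $\rho=0$. Part (c) follows from (a) and Theorem \ref{lattice}(b).
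\end{proof}

Part (c) contains Theorem \ref{Drnovsek}: if $AB$ is power-compact, then so is $C$, by Theorem \ref{lattice}(a) and the inequality $0\le C\le AB$. In (a), polynomials in $AB$ and $BA$ cannot be replaced by polynomials in $A$ and $B$, as the three-dimensional examples in \cite[Section 3]{KS} show.

We turn to the case of positive $A$ and $B$. Let $A$ be a positive operator, and let $\delta$ be one of the two derivations
$$ \delta(Y)=AY-YA\qquad\text{or}\qquad\delta(Y)=YA-AY . $$
Let $\cF$ be a non-empty set of positive operators such that $\delta(B)\ge0$ for all $B\in\cF$. We use the construction of Section 2 with
\begin{equation}\label{setting}
\cD=\delta(\cF),\qquad\cG=\{A\}\cup\cF\cup\cD .
\end{equation}
Then $\cA$ is the closed unital algebra generated by $A$ and $\cF$. The telescoping identity in the next proof is familiar from Wielandt's proof that the identity is not a commutator; for its use in ordered algebras see \cite{DK2}.

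\begin{lem}\label{derivation}
In the setting \eqref{setting} we have $\hr(A)\le r_e(A)$. Moreover, for each $W\in\cJ$ there is $H\in\cP$ such that, for all $k\ge1$, we have $W^k\le A^kH^k$ for the first choice of $\delta$, and $W^k\le H^kA^k$ for the second. If $W=\delta(B)$ with $B\in\cF$, one can take $H=B$.
\end{lem}

\begin{proof}
Let $\delta(Y)=AY-YA$. Denote by $\cH$ the set of non-negative linear combinations of products of members of $\{I,A\}\cup\cF$. By the Leibniz rule, $\delta(U)\ge0$ for all $U\in\cH$.

Consider a product of members of $\cG$ with a distinguished factor $\delta(B)$, where $B\in\cF$. Replace every other factor of the form $\delta(B')$ by the larger operator $AB'$. This shows that the product is at most $U\delta(B)V$ for some $U,V\in\cH$. The Leibniz rule gives $U\delta(B)V\le\delta(UBV)$. By linearity, each $W\in\cJ$ satisfies $W\le\delta(H)$ for some $H\in\cH$. Fix such $W$ and $H$, taking $H=B$ if $W=\delta(B)$. For $q\ge0$,
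\begin{equation}\label{telescope}
\sum_{i+j=q}A^iWA^j\le\sum_{i+j=q}A^i\delta(H)A^j=A^{q+1}H-HA^{q+1}\le A^{q+1}H .
\end{equation}
We claim that for all $k,q\ge0$,
\begin{equation}\label{iterate}
\Sigma_{k,q}:=\sum_{j_0+\dots+j_k=q}A^{j_0}WA^{j_1}\cdots WA^{j_k}\le A^{q+k}H^k,
\end{equation}
where all indices are non-negative. This is trivial for $k=0$. If it holds for $k$, then
$$ \Sigma_{k+1,q}=\sum_{i+j=q}A^iW\,\Sigma_{k,j}\le\Big(\sum_{i+j=q}A^iWA^{j+k}\Big)H^k\le A^{q+k+1}H^{k+1}, $$
by \eqref{telescope} with $q+k$ in place of $q$. This proves \eqref{iterate}. The case $q=0$ is the inequality $W^k\le A^kH^k$.

Suppose that $\mu:=\hr(A)>r_e(A)$, and let $\mu<t\le2\mu$ and $n\ge0$. By \eqref{iterate},
$$ (WA_{t,n})^k\le\sum_{q=0}^{kn}t^{-q}\,\Sigma_{k,q}\le t^kA_{t,kn+k}\,H^k . $$
The number $c_t=\sum_{q\ge0}t^{-q}\|\pi(A)^q\|$ is finite, and Lemma \ref{quotient}(b) gives
$$ r(WA_{t,n})^k\le\max\{c_t\,t^k\|H\|^k,\ \eta(WA_{t,n})^k\}. $$
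Taking roots and letting $k\to\infty$, we obtain \eqref{bound} for $G=A$ with $\gamma=2\mu\|H\|$. Lemma \ref{key} now yields $\hr(A)<\mu$, a contradiction.

For the second choice of $\delta$, reverse the order of all products in the proof of \eqref{iterate}. The sum $\Sigma_{k,q}$ is unchanged by this reversal, so $\Sigma_{k,q}\le H^kA^{q+k}$. Hence $(WA_{t,n})^k\le t^kH^kA_{t,kn+k}$, and the proof ends as before.
\end{proof}

\begin{thm}\label{product}
Let $A$ and $B$ be positive operators on an ordered Banach space such that $C=AB-BA\ge0$. Then
$$ r(C)\le\max\{r_e(A)\,r_e(B),\ r_e(C)\}. $$
If the cone is normal and generating, then
$$ r(C)\le r_e(A)\,r_e(B), $$
and so $C$ is quasi-nilpotent whenever $A$ or $B$ is a Riesz operator.
\end{thm}

\begin{proof}
Take $\cG=\{A,B,C\}$ and $\cD=\{C\}$. This is the setting \eqref{setting} for the operator $A$, the set $\cF=\{B\}$ and the first derivation. It is also the setting \eqref{setting} for the operator $B$, the set $\cF=\{A\}$ and the second derivation. Thus Lemma \ref{derivation} gives $\hr(A)\le r_e(A)$ and $\hr(B)\le r_e(B)$ in the same quotient algebra. It also gives $C^k\le A^kB^k$. By Lemma \ref{quotient}(b),
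$$ r(C)^k\le\max\{\|\pi(A)^k\|\,\|\pi(B)^k\|,\ \eta(C)^k\}. $$
Hence $r(C)\le\max\{r_e(A)r_e(B),\eta(C)\}$.
\end{proof}

Since $C$ is also the commutator of $A+B$ and $B$, the quasi-nilpotence result of \cite{DK} quoted in the introduction holds without the assumption that $C$ is power-compact.

The next corollary extends both parts of Theorem \ref{KandicSivic}. As in \cite{KS}, we pass to the closed algebra by continuity of the spectral radius.

\begin{cor}\label{radical}
Let $A$ be a positive Riesz operator on an ordered Banach space $E$. Let $\cF$ be a non-empty set of positive operators such that either $AB\ge BA$ for all $B\in\cF$, or $AB\le BA$ for all $B\in\cF$. Assume one of the following:
\begin{enumerate}[\rm (a)]
\item $AB-BA$ is compact for each $B\in\cF$, as is the case when $A$ is compact;
\item $E$ is a Banach lattice and $A$ is power-compact.
\end{enumerate}
Then, for each $B\in\cF$, the commutator $AB-BA$ lies in the radical of the closed unital algebra generated by $A$ and $\cF$.
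\end{cor}

\begin{proof}
We work in the setting \eqref{setting} and first show that all members of $\cI$ are power-compact. In case (a) they are compact. In case (b), let $A^n$ be compact. If $W_1,\dots,W_n\in\cJ$ and $W$ is their sum, then $W_1\cdots W_n\le W^n$, and $W^n$ is dominated by a compact operator by Lemma \ref{derivation}. By Theorem \ref{lattice}(a), every product of $3n$ members of $\cJ$ is compact. Thus $X^{3n}$ is compact for all $X\in\lin\cJ$, and hence for all $X\in\cI$.

In particular, every $X\in\cI$ has countable spectrum and satisfies $\eta(X)=0$. Let $X\in\lin\cJ$. Choose $W\in\cJ$ with $X\prec W$, and let $H$ be as in Lemma \ref{derivation}. Lemma \ref{quotient}(b) gives $r(X)^k\le\|\pi(A)^k\|\,\|H\|^k$ for all $k\ge1$. Since $\hr(A)\le r_e(A)=0$, we get $r(X)=0$. By Theorem \ref{Newburgh}, all members of the ideal $\cI$ are quasi-nilpotent, so $\cI\subseteq\rad\cA$.
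\end{proof}

We close with three examples that show the limits of these results. The first is a variant of the shift example from \cite{BDFRZ}.

\begin{exa}
{\it The bounds are attained.} Let $U$ be the unilateral shift on $\ell^2$, and let $a,b,c\ge0$. On the Banach lattice $\ell^2\oplus\bR$ put $A=aU^*\oplus c$ and $B=bU\oplus c$. Then $C=AB-BA$ is $ab$ times a positive projection of rank one, and
$$ r(C)=ab=r_e(AB)=r_e(A)\,r_e(B). $$
At the same time, $r(AB)=\max\{ab,c^2\}$ can be arbitrarily large.
\end{exa}

\begin{exa}
{\it For general cones the term $r_e(C)$ in Theorem \ref{main} is needed, even if $AB$ is power-compact.} Let $E$ be the space of square-summable sequences $((x_n,y_n))_{n\ge0}$ in the Euclidean space $\bR\times\bR^2$. Put $M_n=2^{n(n+1)/2}$ and
$$ E^+=\{((x_n,y_n))_{n\ge0}\in E:\ |y_n|\le M_nx_n\text{ for all }n\}. $$
This cone is closed and contains no line. It is total because $E^+-E^+$ contains all finitely supported sequences. Let
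$$ A_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad B_0=\begin{pmatrix}1&0\\0&0\end{pmatrix}. $$
Then $(A_0B_0)^2=0$, and $J=A_0B_0-B_0A_0$ is a rotation.

Let $A$ send the entry $(x,y)$ in position $n$ to the entry $(x,A_0y)$ in position $n+1$. Let $B$ replace the entry $(x,y)$ in position $n$ by $(2^{-n}x,B_0y)$. The operators $AB$, $BA$ and $C$ send $(x,y)$ in position $n$ to
$$ (2^{-n}x,A_0B_0y),\qquad(2^{-n-1}x,B_0A_0y),\qquad(2^{-n-1}x,Jy), $$
respectively, in position $n+1$. Since $2^{-n-1}M_{n+1}=M_n$ and the matrices $B_0A_0$ and $J$ are contractions, $BA$ and $C$ are positive. The operator $(AB)^2$ is compact. However, $C$ is a contraction that acts isometrically on the invariant subspace where all $x_n$ vanish, so $r(C)=1$.
\end{exa}

\begin{exa}
{\it Power-compactness of $C$ cannot be omitted from Corollary \ref{Riesz}\,{\rm(c)}.} Schaefer \cite{Sc} constructed a positive quasi-nilpotent operator $Q$ on an infinite-dimensional $L^p$-space $F$ that has no non-trivial closed invariant ideal. On the Banach lattice $E=\ell^2(F)$ define
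$$ A(f_0,f_1,\dots)=(Qf_1,Qf_2,\dots),\qquad B(f_0,f_1,\dots)=(0,f_0,f_1,\dots). $$
Then $A$ and $B$ are positive, $AB$ is quasi-nilpotent, and
$$ C(f_0,f_1,\dots)=(Qf_0,0,0,\dots), $$
so $C\ge0$. Identify $F$ with the first summand of $E$, and consider any chain of closed ideals invariant under $C$. Each of its members either contains $F$ or is disjoint from $F$. Let $M$ be the closed span of the members of the second kind, and let $F_1$ be a non-trivial closed ideal of $F$. The closed ideal $F_1\oplus M$ is comparable with every member of the chain but does not belong to it. Hence the chain is not maximal, and $C$ is not ideal-triangularizable.
\end{exa}

\end{document}
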